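# Sharp fronts in chemotaxis with degenerate diffusion: existence, slowdown, uniqueness and multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semi-finite traveling waves of the Keller–Segel system with porous medium diffusion and logistic growth. We prove that they exist, and that all of them are slower than the wave without chemotaxis, in a parameter range strictly larger than that of Ji, Wang, Xu and Yin. For weak chemotaxis we prove their conjecture that the semi-finite wave is unique and has minimal speed. Outside that regime there can be three different positive speeds, and the front can retreat. We also show that the monotonicity asserted in their theorem fails in general, and find the threshold for it as the chemotactic coefficient tends to zero.

## 1. Introduction

Let $m>1$, $a,b,\chi>0$ and $\tau\ge0$. Traveling waves $(\phi,\eta)(x+St)$ of
$$u_t=(u^m)_{xx}-\chi(uv_x)_x+u(a-bu),\qquad \tau v_t=v_{xx}-v+u$$
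satisfy
$$(\phi^m)''-S\phi'-\chi(\phi\eta')'+\phi(a-b\phi)=0,\qquad \eta''-\tau S\eta'-\eta+\phi=0.\tag{1}$$
A *wave* of speed $S\in\mathbb R$ is a bounded continuous distributional solution of (1) with $\phi(-\infty)=0$, $\phi(+\infty)=a/b$ and $0\le\phi\le 2a/b$. The upper bound is automatic when $\chi\le b/2$; see (8). A wave is *semi-finite* if $\{\phi>0\}=(\xi_0,\infty)$ for some $\xi_0\in\mathbb R$.

### Previous results

For $\chi=0$, Aronson [2] (see also [3]) proved that there is $S_*>0$ such that waves with values in $[0,a/b]$ exist exactly for $S\ge S_*$. They are monotone and unique up to translation, and they are semi-finite exactly when $S=S_*$. Moreover ([4, 6] and [7, Lemmas 3.6, 3.7]),
$$S_*=\max_j\ 2\int_0^{a/b}\sqrt{-mt^m(a-bt)\,j(t)j'(t)}\,dt,\tag{2}$$
where $j\in C^1[0,a/b]$, $j'<0$ in the interior, $j(a/b)=0$ and $\int j=1$. Let $\sigma$ be the value of the maximizer at $0$.

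For $m>1$ and $\chi>0$, the best result I know is that of Ji, Wang, Xu and Yin [7, Theorem 2.3]. (Statements from [7] are quoted from the arXiv version.) It asserts that if
$$\chi\le\min\Big\{\frac{2b^2S_*}{3a^2\sigma},\ \frac{2bS_*}{3a},\ \frac{b}{\tau S_*+2}\Big\},\tag{H}$$
then there is a monotone semi-finite wave with $\frac23S_*\le S<S_*$. They conjecture [7, Remark 2.1] that this speed is unique and is the minimal wave speed.

More is known for linear diffusion, $m=1$, where waves are positive. The minimal speed is $2\sqrt a$ if $\chi<b/2$ and $\tau\ge(1-1/a)_+/2$ [9]. For $\tau=0$, waves that need not converge to $a/b$ exist for all $\chi$ [5], and sufficiently fast waves with prescribed decay are unique for a range of $\chi$ [10].

### New results

There is a constant $\kappa_m>0$, depending only on $m$, for which Theorems 1 and 2 hold.

**Theorem 1 (existence and slowdown).** *Let $\tau\ge0$ be arbitrary and*
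$$0<\chi\le\max\Big\{\frac b2,\ \kappa_m\frac{bS_*}{a}\Big\}.$$
*Then a semi-finite wave exists, and every semi-finite wave satisfies*
$$S_*-\frac{\chi\sup\phi}{\sqrt{4+\tau^2S^2}}\le S<S_*.$$
*Under (H), every semi-finite wave also satisfies $S\ge\frac23S_*$.*

Since (H) implies $\chi\le b/2$, this range contains (H). It does not depend on $\tau$, and it includes arbitrarily large values of $\chi/b$ and of $\chi a/(bS_*)$.

**Theorem 2 (uniqueness and minimality).** *If $0<\chi\le\kappa_m bS_*/a$ and $\tau\ge0$, the semi-finite wave is unique up to translation, and every other wave is strictly faster. For fixed $m,a,b,\tau$ its speed is*
$$S=S_*-\Theta\,\chi a/b+o(\chi)\qquad(\chi\to0),$$
*with $\Theta>0$ given by (17). For $m=2$, $\tau=0$ and $\ell=b^{-1/2}$,*
$$\Theta=\frac{3+6\ell+2\ell^2}{2(1+\ell)(1+2\ell)(3+2\ell)}.$$

**Theorem 3 (multiplicity and retreat).** *For every $m>1$, each of the following occurs for suitable $a,b,\tau,\chi$ with $\chi/b$ arbitrarily small.*

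1. *There are three semi-finite waves with different positive speeds.*
2. *Semi-finite waves exist, and all of them have negative speed.*

**Theorem 4 (monotonicity).** *Put $\lambda(S)=\frac12(\sqrt{4+\tau^2S^2}-\tau S)$ and*
$$Q(S)=m(a/b)^{m-1}\lambda(S)^2+S\lambda(S)-a.$$

1. *For any $\chi>0$, a nondecreasing semi-finite wave has $S<S_*$ and $Q(S)\ge0$. If $\chi\le b$, every semi-finite wave with $\phi\le a/b$ is nondecreasing.*
2. *Fix $m,a,b,\tau$. For all small $\chi>0$, the wave of Theorem 2 is nondecreasing if $Q(S_*)>0$, and exceeds $a/b$ somewhere if $Q(S_*)<0$.*

For example, take $m=2$ and $b\ge4$. Then $S_*=a/\sqrt b$, and $Q(S)<a(2/b+1/\sqrt b-1)\le0$ for $0\le S<S_*$. So no monotone semi-finite wave of positive speed exists for any $\chi>0$, and the monotonicity claim in [7, Theorem 2.3] is false as stated. (The proof of [7, Lemma 3.8] treats $a/b$ as an equilibrium of an auxiliary equation in which it is not one.) This is why our definition, unlike that of [7], allows $\phi>a/b$. Theorem 3 also refers to this larger class.

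The constant $\kappa_m$ is not explicit, and I do not claim uniqueness on the whole range (H).

The estimates at extrema behind the threshold $b/2$ follow the linear theory [8, 9]. Approximation on finite intervals is standard; see [5, 8]. The weight $g$ in Section 5 is the Benguria–Depassier optimizer [4], used as an adjoint solution. Formula (18) is a traveling-wave analogue of the interface law for prescribed advection in [1].

## 2. Preliminaries

### 2.1 Scaling

From now on $\phi(\ell x)=\frac ab u(x)$ and $\eta(\ell x)=\frac ab v(x)$, where
$$\ell^2=\frac{(a/b)^{m-1}}a,\quad c=\frac S{a\ell},\quad c_*=\frac{S_*}{a\ell},\quad k=\frac\chi b,\quad \gamma=\frac k\ell=c_*\frac{\chi a}{bS_*},\quad \theta=\tau a\ell .$$
The number $c_*$ depends only on $m$. Put $s=\tau S=\theta c$, $\Lambda=\sqrt{4+s^2}$ and $\lambda_\pm=(\Lambda\pm s)/2$. Define the forward and backward averages
$$A(x)=\int_0^\infty e^{-t}u\Big(x+\frac t{\ell\lambda_+}\Big)dt,\qquad B(x)=\int_0^\infty e^{-t}u\Big(x-\frac t{\ell\lambda_-}\Big)dt .$$
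Then $A'=\ell\lambda_+(A-u)$ and $B'=\ell\lambda_-(u-B)$. The bounded solution of the second equation of (1) is $v=(\lambda_-A+\lambda_+B)/\Lambda$. Setting
$$w=\frac{A-B}\Lambda,\qquad h=\frac{\lambda_+A+\lambda_-B}\Lambda,$$
we have
$$v'=\ell w,\qquad w'=\ell(h-u),\qquad h=v+sw.\tag{3}$$
The function $h$ is an average of $u$ against a positive probability density. If $0\le u\le2$, then $|w|\le1$.

With $U=u^m$, the first equation of (1) is equivalent to
$$U'=\beta u-F,\qquad F'=u(1-u),\tag{4}$$
with $U,F\in C^1$ and *drift*
$$\beta=c+\gamma w,\qquad \beta'=k(h-u).\tag{5}$$
Where $u>0$, the pressure $p=\frac m{m-1}u^{m-1}$ satisfies $p'=\beta-F/u$.

If $0\le u\le2$, each unit interval contains a point where $|U'|\le2^m$. Hence, on any interval of length at least $1$,
$$|F|\le2\sup|\beta|+2^m+2.\tag{6}$$

A *front* is a solution of (4) on $\mathbb R$, for some bounded continuous $\beta$, with $0\le u\le2$, $u(-\infty)=0$ and $u(+\infty)=1$. For a front, $F$ is monotone near $-\infty$ and $U$ is bounded. Thus $F(-\infty)=0$ and $F(x)=\int_{-\infty}^xu(1-u)$.

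It is useful to treat $s\in\mathbb R$ as a free parameter. An *$s$-wave* is a front whose drift is (5) for some $c$. Waves are the $s$-waves with $s=\theta c$. For an $s$-wave, (4) gives $F(+\infty)=c$. Semi-finite fronts are translated so that $\{u>0\}=(0,\infty)$.

At a critical point with $u>0$, (4) and (5) give
$$U''=u(u-1+\beta')=u\big((1-k)u+kh-1\big).\tag{7}$$
In particular, bounded nonnegative solutions with limits $0$ and $1$ satisfy
$$\sup u\le\frac1{1-k}\qquad\text{if }k<1.\tag{8}$$

The hypothesis of Theorem 1 is that one of the following holds:
$$\text{(I)}\quad k\le\tfrac12,\qquad\qquad\text{(II)}\quad\gamma\le\gamma_0:=\kappa_mc_*.$$
We decrease $\gamma_0=\gamma_0(m)$ finitely many times. Constants $C$ depend only on $m$ unless stated otherwise.

### 2.2 The wave without chemotaxis

Let $(u_*,F_*)$ be Aronson's semi-finite front, with drift $c_*$. On $(0,\infty)$ it satisfies $0<u_*<1$ and $u_*'>0$. It approaches the saddle $u=1$ at the exponential rate $\nu>0$, where $m\nu^2+c_*\nu=1$. Define functions of the level $u\in(0,1)$ by
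$$\psi(u_*)=U_*',\qquad \Gamma(u)=c_*u-\psi(u),\qquad \rho(u)=\frac{u(1-u)}{\psi(u)}.$$
Then $\Gamma(u_*)=F_*\le xu_*$, so $\Gamma(u)=o(u)$ as $u\to0$. Also $\psi(u)\sim m\nu(1-u)$ as $u\to1$. Hence $\rho$ extends to a positive continuous function on $[0,1]$, with $\rho(0)=1/c_*$. Since $\Gamma'(u)=mu^{m-1}\rho(u)$, the function $\Gamma$ is increasing and Lipschitz, and $\Gamma(1)=c_*$.

For any solution of (4), put $E=F-\Gamma(\min\{u,1\})$. Where $0<u<1$,
$$E'=\rho(u)\big(\psi(u)-U'\big),\qquad \psi(u)-U'=E+(c_*-\beta)u.\tag{9}$$

### 2.3 Four lemmas on a prescribed drift

**Lemma 5.**

(a) *For each $\delta>0$ there is $\varepsilon_0>0$ such that no solution of (4) on an interval $[x_0,x_1)$, $x_1\le\infty$, satisfies*
$$\beta\le c_*-\delta,\quad 0<u(x_0)\le\varepsilon_0,\quad F(x_0)\ge0,\quad u(x_0)\le u<1,\quad u(x_1-)=1.$$
*In particular, every front has $\sup\beta\ge c_*$.*

(b) *Suppose $F(0)=0$, $u(0)<1$, $u>0$ on $(0,x_0]$, and $\beta>c_*$ on $[0,x_0)$. Then on $(0,x_0]$ the function $E$ is negative and nonincreasing, and $U'\ge-E+(\beta-c_*)u>0$.*

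*Proof.* (a) Let $\varepsilon=u(x_0)$. If $\varepsilon$ is small, then $d:=E(x_0)+\delta\varepsilon>0$. By (9), $(E+\delta\varepsilon)'\ge\rho(u)(E+\delta\varepsilon)$. So $E+\delta\varepsilon\ge d$ and $U'\le\psi(u)-d$. This is negative for $u$ near $1$, a contradiction. For a front, let $x_1\le\infty$ be the first point where $u=1$, and let $x_0$ be the last earlier point where $u=\varepsilon_0$.

(b) While $u<1$, (9) is a linear equation for $E$ with bounded positive coefficient, negative forcing and $E(0)\le0$. The claims follow there. Once $u\ge1$, we have $E'=u(1-u)\le0$ and $U'=\beta u-c_*-E$, so they persist. ∎

**Lemma 6.** *Let $u\ge0$ solve (4), either on $[x_0,L]$ with $u(L)=1$, or on $[x_0,\infty)$ with $u$ bounded. Suppose $0<\beta_-\le\beta\le\beta_+$, and put $r=\beta_+/\beta_-$. Then:*

(i) *except possibly at $L$, $F\le\beta_+u$ where $u\le1$, and $F\ge\beta_-u$ where $u\ge1$;*

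(ii) *$u(x)\ge r^{-1}\min\{u(y),1\}$ for $y<x$;*

(iii) *$u\le r$, provided $u(x_0)\le1$ or $F(x_0)\le\beta_+$.*

*Proof.* (i) Suppose $u\le1$ and $F>\beta_+u$ at some point. From then on $U$ decreases and $F$ does not, so $U'$ stays below a negative constant. This contradicts the condition at the right end. The other case is symmetric.

(ii) Suppose $u(x)<\min\{u(y),1\}$, and let $z$ be the last point of $[y,x]$ where $u=\min\{u(y),1\}$. Then $U'(z)\le0$, so $\beta_-u(z)\le F(z)\le F(x)\le\beta_+u(x)$.

(iii) Suppose $u(x)>1$. Let $z$ be the last earlier point where $u=1$, or $z=x_0$ if there is none. In either case $F(z)\le\beta_+$. Hence $\beta_-u(x)\le F(x)\le F(z)\le\beta_+$. ∎

On $[x_0,L]$ the same proof works if the relation between $u$ and $U$ is $u=\varphi(U)$, with $\varphi$ positive, continuous, nondecreasing and equal to $U^{1/m}$ near $1$.

If $x_0=0$, $F(0)=0$, $u(0)\le1$ and $r^2\le2$, then (ii) and (iii) give $u(y)\le2u(x)$ for $y<x$. Thus $F\le2xu$, and
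$$p'\ge\beta_--2x\quad\text{where }u>0.\tag{10}$$
The next lemma replaces (10) when the drift may be close to zero.

**Lemma 7.** *Let $u_n$ be nondecreasing solutions of (4) on $[0,1]$, positive on $(0,1]$, with $F_n(0)=0$. Suppose $\beta_n(0)\ge0$, $\beta_n(0)+u_n(0)>0$, and $\beta_n'\to0$ uniformly. Then $\liminf u_n(1)>0$.*

*Proof.* Suppose $u_n(1)\to0$ along a subsequence, and drop the index. Since $0\le F\le xu$, we have $\beta(0)-2x\le p'\le\beta$. As $p(1)\to0$, it follows that $d:=\beta(0)+\sqrt{p(0)}\to0$. Also $d>0$ and
$$p(d)\ge p(\beta(0)/2)\ge p(0)+\beta(0)^2/4\ge d^2/8.$$
Fix $T>2$. For large $n$ we have $\beta\le2d$ on $[0,Td]$. So $p(Td)\le(1+2T)d^2$, and
$$u(Td)/u(d)\le(8+16T)^{1/(m-1)}.$$
On the same interval $F\le\beta u\le2du$, so $F'\ge u/2\ge F/(4d)$. Since $F(2d)\ge d\,u(d)/2$,
$$2d\,u(Td)\ge F(Td)\ge\tfrac12d\,u(d)\,e^{(T-2)/4}.$$
The two estimates are incompatible for large $T$. ∎

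**Lemma 8.** *Let $u_n$ be fronts whose drifts converge locally uniformly to a constant $\bar c$. Suppose $u_n\le1+o(1)$ and $u_n(x)\ge u_n(y)-o(1)$, uniformly for $y<x$. Then a subsequence converges locally uniformly. Unless the limit is identically $0$ or $1$, it is a nondecreasing front with drift $\bar c$, and the convergence is uniform on $\mathbb R$.*

*Proof.* By (6) and Arzelà–Ascoli, a subsequence converges to a nondecreasing solution with values in $[0,1]$. Its $F$ is bounded, so its limits at $\pm\infty$ lie in $\{0,1\}$. The two assumed inequalities control the tails of $u_n$ uniformly. ∎

## 3. Bounds on the speed

By Lemma 5(a), every $s$-wave satisfies
$$c\ge c_*-\frac{\gamma\sup u}{\Lambda}\ge c_*-\gamma.\tag{11}$$
This is the lower bound of Theorem 1. The upper bound is harder, because $u$ need not be monotone and $w$ may change sign.

**Lemma 9.** *Let $u$ be a semi-finite $s$-wave with $w(x_0)=0$. Suppose $N:=\inf_{[x_0,\infty)}u<M:=\sup_{[x_0,\infty)}u$. Then $N<h<M$ and $|w|\le M-N$ on $[x_0,\infty)$. In case (I), at least one of $N,M$ is attained at $x_0$ and at no later point.*

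*Proof.* Since $w>0$ on $(-\infty,0]$, we have $x_0>0$ and $N>0$. Also $B(x_0)=A(x_0)\in(N,M)$. So $N<B<M$ and $N\le A\le M$ on $[x_0,\infty)$, which gives the first claim.

Suppose the second claim fails. Then either $M$ is attained at a point beyond $x_0$, or $M=1$. In both cases $(1-k)M+kN<1$, by (7) in the first case. Likewise $(1-k)N+kM>1$. Subtracting gives $(1-2k)(M-N)<0$, which is impossible. ∎

**Proposition 10.** *A semi-finite $s$-wave has $c<c_*$ if (I) holds, if (II) holds, or if $u$ is nondecreasing.*

*Proof.* Suppose $c\ge c_*$. If $w>0$ everywhere, Lemma 5(b) makes $u$ unbounded. This settles the nondecreasing case.

Otherwise let $x_0>0$ be the first zero of $w$. By Lemma 5(b), $u'>0$ on $(0,x_0]$ and $E(x_0)<0$. In the notation of Lemma 9,
$$N\le A(x_0)=B(x_0)<u(x_0)<M.$$
In case (I) this contradicts Lemma 9.

In case (II), put $\omega=M-N$ and apply Lemma 6 on $[x_0,\infty)$ with $\beta_\pm=c\pm\gamma\omega$. Here $r\le1+C\gamma\omega$ and $F(x_0)<c_*\le\beta_+$, so $M\le1+C\gamma\omega$. For small $\gamma_0$ this gives $\omega\le2(1-N)$. In particular $N<1$, and $N$ is attained at some $x_N>x_0$.

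Put $e=N(1-N)>0$. By Lemma 6(ii), $\min\{u,1\}\le rN\le N+C\gamma e$ on $[x_0,x_N]$. Hence, for small $\gamma_0$,
$$N\le u\le N+C\gamma e<1\quad\text{and}\quad\psi(u)\ge e/C\qquad\text{on }[x_0,x_N].$$
By (9), $U'>\psi(u)$ at $x_0$, whereas $U'(x_N)=0$. Let $y$ be the first point after $x_0$ where $U'=\psi(u)/2$. On $[x_0,y]$, (9) gives $E'\le\rho(u)U'=(\Gamma(u))'$. Since $\Gamma$ is Lipschitz, $E(y)\le C\gamma e$. Therefore, at $y$,
$$\tfrac12\psi(u)=E+(c_*-\beta)u\le C\gamma e+\gamma\omega u\le C\gamma e.$$
This contradicts $\psi(u)\ge e/C$ when $\gamma_0$ is small. ∎

**Proposition 11.** *Under (H), every semi-finite wave has $c\ge\frac23c_*$.*

*Proof.* Put
$$f(t)=mt^m(1-t),\qquad I=\int_0^1f=\frac m{(m+1)(m+2)},\qquad R=\sqrt{\frac{m+3}{m+1}}.$$
Formula (2) reads $c_*=\max_j2\int_0^1\sqrt{-fjj'}\big/\int_0^1j$. The maximizer of integral one has $j(0)=\bar\sigma:=\sigma a/b$, and Cauchy–Schwarz gives $c_*\le\bar\sigma\sqrt{2I}$. The test function $j(t)=(\int_t^1f)^{1/2}$ has $\int j\le(\int tf)^{1/2}=\sqrt I/R$, so $c_*\ge R\sqrt{2I}$. The first condition in (H) therefore yields
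$$\gamma\le\frac{2c_*}{3\bar\sigma}\le\frac23\sqrt{2I}\le\frac{2c_*}{3R}.\tag{12}$$
By (11), $c>0$, and it suffices to prove $M:=\sup u\le R$. Note that (I) holds.

Assume $M=u(x_M)>1$. We first show $w(x_M)\ge0$. Otherwise let $x_0$ be the last zero of $w$ before $x_M$. Then $w'(x_0)\le0$, so $u(x_0)\ge h(x_0)>N$, contrary to Lemma 9.

Let $x_1$ be the last point before $x_M$ where $u=1$. On $[x_1,x_M]$ the function $F$ decreases, so
$$U'-\gamma uw=cu-F\le cM-F(x_M)=-\gamma Mw(x_M)\le0.$$
Thus $p'\le(\gamma/\ell)v'$ there. Write $h_M=h(x_M)$. By (3), $v(x_M)\le h_M$, and hence
$$m\frac{M-1}M\le\int_1^Mmt^{m-2}dt\le\frac\gamma\ell h_M.$$
By (7), $M-1\le2k(1-h_M)$. Multiplying these inequalities and using (12),
$$M+\frac1M-2\le\frac{\gamma^2}{2m}\le\frac4{9(m+1)(m+2)}\le\frac1{(m+2)^2}\le R+\frac1R-2.$$
So $M\le R$. ∎

## 4. Existence

Let $\Pi_J$ denote the nearest-point projection onto an interval $J$.

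**Proposition 12.** *Assume (I) or (II). Given $s_1<s_2$ and a choice of sign, there are $s\in[s_1,s_2]$ and a semi-finite $s$-wave such that*
$$s=\Pi_{[s_1,s_2]}\big(s\pm(\theta c-s)\big).\tag{13}$$

*Proof.* **Step 1: a problem on $[0,L]$.** Fix a large $L$. Extend each $\hat u\in C([0,L];[0,2])$ by zero, and let $w,h$ be computed from $\hat u$ and $s\in[s_1,s_2]$. Because of this extension, $1-h/2\ge\delta_L>0$ on $[0,L]$, uniformly in $\hat u$ and $s$. Choose $0<\varepsilon<\min\{\delta_L,1/L\}$, and define the Lipschitz function
$$\varphi(U)=\big(\Pi_{[(\varepsilon/2)^m,\,3^m]}U\big)^{1/m}.$$
Given $(\hat u,c,s)$, solve (4) on $[0,L]$ with
$$u=\varphi(U),\qquad\beta=c+\gamma w,\qquad U(0)=\varepsilon^m,\qquad F(0)=0.$$
We have $u\ge\varepsilon/2$ and $|F|\le6L$. So there is $R_L$, independent of $\hat u$ and $s$, such that $U(L)>1$ for $c=R_L$ and $U(L)<1$ for $c=-R_L$. The map
$$(\hat u,c,s)\mapsto\Big(\min\{u,2\},\ \Pi_{[-R_L,R_L]}(c+1-U(L)),\ \Pi_{[s_1,s_2]}(s\pm(\theta c-s))\Big)$$
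is a continuous compact self-map of $C([0,L];[0,2])\times[-R_L,R_L]\times[s_1,s_2]$. Schauder's theorem gives a fixed point. It has $|c|<R_L$, so $U(L)=1$, and it satisfies (13).

Up to the first point where $u=1$ we have $F\ge0$, and the truncation is inactive for $\varepsilon\le u\le1$. So Lemma 5(a) gives $c\ge c_*-\gamma-o(1)$ as $L\to\infty$.

**Step 2: the truncations are inactive.** In case (II), apply Lemma 6 with $\beta_\pm=c\pm\gamma$. For small $\gamma_0$ and large $L$ we have $\beta_-\ge c_*/2$ and $r^2\le2$. Thus $\varepsilon/r\le u\le r$.

In case (I), at an interior critical point of $U$ the function $\varphi(U)$ has derivative zero. So $U''=u(u-1+\beta')$ there, with $|\beta'|\le2k\le1$. Looking at the maximum gives $u\le2$. Hence $\hat u=u$ and (7) holds. At any interior local minimum,
$$u\ge(1-k)u\ge1-kh\ge1-h/2.\tag{14}$$
Since $1-h/2>\varepsilon$, we get $u\ge\varepsilon$.

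In both cases $\hat u=u=U^{1/m}$ on $[0,L]$.

**Step 3: estimates independent of $L$.** If $c\ge c_*+\gamma+1$, Lemma 5(b) gives $p'\ge1$ on $[0,L]$, which is impossible for large $L$. So $c$ is bounded, and by (6) so is $F$. Extend $u$ and $F$ by zero to $x<0$.

We claim that, for some $\delta\in(0,1)$ independent of $L$,
$$u(x)\ge\begin{cases}\min\{u(y),\delta\}&\text{in case (I)},\\ \frac12u(y)&\text{in case (II)},\end{cases}\qquad y<x\le L.\tag{15}$$
Case (II) follows from Lemma 6. In case (I), the inequality $2-u\ge1+u(1-u)$ gives
$$\int_{x-T}^x(2-u)\ge T-2\sup|F|\ge1$$
for a fixed large $T$. The density defining $h(x)$ has a positive lower bound on $[x-T,x]$, uniformly in $s\in[s_1,s_2]$. So $1-h/2\ge\delta>0$, and (14) gives (15).

**Step 4: the limit is semi-finite.** Along a sequence $L\to\infty$, the numbers $c,s$ converge and $u,F$ converge locally uniformly. The limit solves (4) and (5) on $\mathbb R$, vanishes for $x\le0$, and satisfies (13) and (15).

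The limit is not identically zero. In case (II) this follows from (10). In case (I), a zero limit would give $\beta'=k(h-u)\to0$ uniformly on $[0,1]$. The approximations would be nondecreasing there by (15), with $\beta(0)=U'(0)/\varepsilon\ge0$. This contradicts Lemma 7.

By (15), $\{u>0\}$ is a half-line and $N:=\liminf_{x\to\infty}u>0$.

**Step 5: convergence to $1$.** Suppose $M:=\limsup_{x\to\infty}u>N$.

In case (I), suitable translates of $u$ converge to an entire solution $\tilde u$ of (4) and (5) with $N\le\tilde u\le M=\tilde u(0)$. Its average satisfies $\tilde h(0)>N$, so (7) gives $(1-k)M+kN<1$. Symmetrically, $(1-k)N+kM>1$. This contradicts $k\le\frac12$.

In case (II), $|\beta-c|\le\gamma(M-N)$ for large $x$. If $u=1$ at arbitrarily large points, Lemma 6 applied from such a point gives
$$M-N\le r-r^{-1}\le C\gamma(M-N),$$
which is false for small $\gamma_0$. Otherwise $F$ is eventually monotone and bounded. Then the uniformly continuous function $u(1-u)$ tends to $0$, again contradicting $M>N$.

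So $u$ has a positive limit. The limit is $1$ because $F$ is bounded. ∎

**Proof of Theorem 1.** Use Proposition 12 with the plus sign and an interval $[s_1,s_2]$ containing $\theta[c_*-\gamma,c_*]$. By (11) and Proposition 10, relation (13) reduces to $s=\theta c$. This gives a semi-finite wave. The speed bounds are (11) and Propositions 10 and 11. ∎

## 5. Uniqueness and minimality

We use the norm $\|z\|=\sup_x\int_x^{x+1}|z|$. For $x\ge0$ define
$$g(x)=\exp\Big(-\int_0^x\rho(u_*)\Big),\qquad d\pi=\frac{-g'u_*\,dx}{\int_0^\infty(-g')u_*}.$$
Both $g$ and $g'$ decay exponentially. So $\pi$ is a probability measure with $\int|z|\,d\pi\le C\|z\|$. Differentiating the identity $g'U_*'=-g\,u_*(1-u_*)$ gives
$$mu_*^{m-1}g''+c_*g'+(1-2u_*)g=0,\qquad g(0)=1,\quad g'(0)=-1/c_*.\tag{16}$$
Near $x=0$ we have $u_*^{m-1}\asymp x$ and $\rho(u_*)=(1-u_*)/(c_*-F_*/u_*)$. Thus $u_*^{m-1}g''=O(x+u_*)$, and $g''$ is integrable.

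The following estimate is the key step. The second front need not be semi-finite.

**Proposition 13.** *There is $X=X(m)>0$ with the following property. Consider a sequence of pairs of fronts $u_1,u_2$, with drifts $\beta_1,\beta_2$, such that $u_i\to u_*$ and $\beta_i\to c_*$ uniformly on $\mathbb R$. Suppose $u_1=0$ on $(-\infty,0]$ and $u_1(X)=u_2(X)$. Put $z=u_1-u_2$ and $q=\beta_1-\beta_2$. Then, far enough along the sequence,*
$$\|z\|\le C\|q\|\qquad\text{and}\qquad\int q\,d\pi\le o(1)\|q\|.$$

*Proof.* The bounded functions $Z=U_1-U_2$ and $G=F_1-F_2$ satisfy
$$Z'=\beta_1z-G+u_2q,\qquad G'=(1-u_1-u_2)z.$$

*The region $x\ge X$.* Here $Y=(Z,G)^T$ solves
$$Y'=(\mathcal M+\mathcal R(x))Y+(u_2q,0)^T,\qquad\mathcal M=\begin{pmatrix}c_*/m&-1\\-1/m&0\end{pmatrix}.$$
The quantity $\sup|\mathcal R|$ is as small as we wish if $X$ is large and we are far along the sequence. The matrix $\mathcal M$ has one positive and one negative eigenvalue, and its eigenvectors have nonzero first component.

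Every bounded solution of $Y'=\mathcal MY+f$ on $[X,\infty)$ with $Z(X)=0$ satisfies $\sup|Y|\le C\|f\|$, with $C$ independent of $X$. Indeed, the unstable component is obtained by integrating from $+\infty$. The condition $Z(X)=0$ then bounds the stable component at $X$, and we integrate that component forward.

Fix $X$ so that the term $\mathcal RY$ can be absorbed. Then $|Z|+|G|+|z|\le C\|q\|$ on $[X,\infty)$.

*The region $0\le x\le X$.* The functions $z$ and $Z$ have the same sign. Also $\beta_1\ge c_*/2$ and $|1-u_1-u_2|\le2$. So $W=|Z|+\frac{c_*}8|G|$ satisfies
$$W'\ge\frac{c_*}4|z|-CW-2|q|\quad\text{a.e.}$$
Multiplying by $e^{Cx}$ and integrating up to $X$ gives
$$\sup_{[0,X]}W+\int_0^X|z|\le C\|q\|.$$

*The region $x\le0$.* Here $z=-u_2$ is uniformly small, so
$$\int_{-\infty}^0u_2\le2F_2(0)=2|G(0)|\le C\|q\|.$$
This completes the proof of the first estimate.

For the second, put $J=gG+g'Z$ on $[0,\infty)$. By (16),
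$$J'=g'u_2q+\big[g(2u_*-u_1-u_2)+g'(\beta_1-c_*)\big]z+g''\big(Z-mu_*^{m-1}z\big).$$
The integral of the middle term is $o(1)\|q\|$.

The same holds for the last term. On $[\delta,\infty)$ we use $|g''|\le C_\delta g$ and $|Z-mu_*^{m-1}z|\le o(1)|z|$. On $(0,\delta)$ the integral is at most
$$C\|q\|\Big(\int_0^\delta|g''|+\sup_{(0,\delta)}|u_*^{m-1}g''|\Big),$$
and the bracket tends to $0$ with $\delta$.

Since $J(\infty)=0$, we obtain
$$\int_0^\infty(-g')u_*q=J(0)+o(1)\|q\|.$$
Finally, $F_2\ge0$ on $(-\infty,0]$, so $U_2'\le\beta_2u_2$ there. Hence
$$J(0)=\frac{U_2(0)}{c_*}-F_2(0)\le\int_{-\infty}^0u_2\Big(\frac{\beta_2}{c_*}-1+u_2\Big)\le o(1)\|q\|.\qquad∎$$

**Proof of Theorem 2.** Suppose that no $\gamma_0(m)$ gives the first assertion. Then there is a sequence of parameters with $\gamma\to0$, and with $\ell,\theta$ arbitrary, for which we have a semi-finite wave $(c_1,u_1)$ and a wave $(c_2,u_2)$ that is not a translate of it, with $d:=c_1-c_2\ge0$.

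By (11) and Proposition 10, $c_*-\gamma\le c_2\le c_1<c_*$. So $\beta_i\to c_*$ uniformly. By Lemma 6, both sequences satisfy the hypotheses of Lemma 8. By (10), every limit of $u_1$ has positivity set $(0,\infty)$. Aronson's uniqueness theorem gives $u_1\to u_*$ uniformly. Translate $u_2$ so that $u_2(X)=u_1(X)$. Lemma 8 and the same theorem give $u_2\to u_*$ uniformly. Thus Proposition 13 applies.

Write $w=\mathcal K_s*u$. Then $\|\mathcal K_s\|_{L^1}=2/\Lambda\le1$. We have $|\partial_s\log\lambda_\pm|=1/\Lambda$ and $|\partial_s\log\Lambda|\le1/\Lambda$. Also $\|\alpha\partial_\alpha(\alpha e^{-\alpha t})\|_{L^1(0,\infty)}\le2$. Together these give
$$\|\partial_s\mathcal K_s\|_{L^1}\le6/\Lambda^2.$$
For $s\in[\theta c_2,\theta c_1]$ we have $\Lambda^2\ge4s\ge4\theta c_2$. Hence $\|\mathcal K_{\theta c_1}-\mathcal K_{\theta c_2}\|_{L^1}\le Cd$, uniformly in $\ell$ and $\theta$. Therefore
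$$\|q-d\|=\gamma\|w_1-w_2\|\le C\gamma(\|z\|+d)\le C\gamma(\|q\|+d).$$
It follows that $\|q-d\|\le C\gamma d$ and $\|q\|\le2d$. The second estimate of Proposition 13 now gives
$$d\le\int q\,d\pi+C\gamma d\le o(1)\,d.$$
So eventually $d=0$. Then $q=0$ and $z=0$, a contradiction.

For the expansion, fix $\ell,\theta$ and let $\gamma\to0$. As above, the semi-finite wave $u$ tends to $u_*$ uniformly. So $w\to w_*:=\mathcal K_{\theta c_*}*u_*>0$ uniformly. Apply Proposition 13 to the pairs $(u,u_*)$ and $(u_*,u)$, each time translating the second member by $o(1)$ so that the values at $X$ agree. Since $|\beta-c_*|\le2\gamma$, the two inequalities give
$$c=c_*-\Theta\gamma+o(\gamma),\qquad\Theta=\int w_*\,d\pi>0.\tag{17}$$

For $m=2$ we have $c_*=1$, $u_*=(1-e^{-x/2})_+$ and $d\pi=3(e^{-x}-e^{-3x/2})dx$. If also $\tau=0$, then $w_*(x)=\frac14\int_0^\infty e^{-\ell|x-y|-y/2}dy$. Integration gives the stated value of $\Theta$. ∎

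## 6. Multiple and retreating waves

**Proof of Theorem 3.** We fix $\gamma$ and $\theta$ and let $\ell\to0$, so that $k=\gamma\ell\to0$. These parameters are realized by $a=b=\ell^{-2}$, $\chi=\gamma/\ell$ and $\tau=\theta\ell$.

We claim that, for fixed $s$, any sequence of semi-finite $s$-waves with $c\ge0$ and $\ell\to0$ satisfies
$$c\to c_*-\frac\gamma{\sqrt{4+s^2}}.\tag{18}$$
By Proposition 10, $c$ is bounded, and $|\beta'|\le2k$. So along a subsequence $\beta$ converges locally uniformly to a constant $\bar c$. By (7), local minima of $u$ in $(0,\infty)$ are at least $1-2k$. Hence $u(x)\ge\min\{u(y),1-2k\}$ for $y<x$. Together with (8), this shows that Lemma 8 applies.

The limit vanishes for $x\le0$. Since $\beta(0)=c+\gamma A(0)/\Lambda>0$, Lemma 7 shows that it is not identically zero. So the limit is a semi-finite front with constant drift, and Aronson's theorem gives $\bar c=c_*$. The convergence is uniform and $\ell\to0$, so $A(0)\to1$. As $\beta(0)\to c_*$, this proves (18).

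For part 2, take $\theta=0$ and $\gamma>2c_*$. Semi-finite waves exist for small $\ell$ by Theorem 1. By (18), none of them has $c\ge0$ when $\ell$ is small enough.

For part 1, take $\gamma=1.98\,c_*$ and $\theta=8/c_*$, and put
$$\Phi(s)=c_*-\frac\gamma{\sqrt{4+s^2}}-\frac s\theta=c_*\Big(1-\frac{1.98}{\sqrt{4+s^2}}-\frac s8\Big).$$
At $s=0,1,4,8$ the signs of $\Phi$ are $+,-,+,-$. For small $\ell$, at each of these four values of $s$, every semi-finite $s$-wave has $\theta c-s$ of the same sign as $\Phi(s)$. Where $\Phi>0$ this follows from (11) and (8). Where $\Phi<0$ it follows from (18) if $c\ge0$, and it is trivial if $c<0$.

Apply Proposition 12 on $[0,1]$, $[1,4]$ and $[4,8]$, with the signs $+$, $-$ and $+$ respectively. At each endpoint $\pm(\theta c-s)$ points strictly into the interval, so (13) cannot hold there. Thus $s$ is interior, and (13) gives $s=\theta c$. We obtain three semi-finite waves with speeds in
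$$(0,c_*/8),\qquad(c_*/8,c_*/2),\qquad(c_*/2,c_*).\qquad∎$$

## 7. Monotonicity

**Proof of Theorem 4.** Put $\mu=\ell\lambda_-$, so that $Q(S)/a=m\mu^2+c\mu-1$. For $\lambda>0$ let $W_\lambda=c-F+\lambda(1-U)$. By (4) and (5),
$$W_\lambda'+\lambda W_\lambda=D_\lambda(u)-\lambda\gamma uw,\qquad D_\lambda(u):=\lambda^2(1-u^m)+(c\lambda-u)(1-u).\tag{19}$$
Note that $D_\lambda(u)/(1-u)\to m\lambda^2+c\lambda-1$ as $u\to1$.

*Part 1.* Let $u$ be nondecreasing. Then $c<c_*$ by Proposition 10. Since $F$ increases to $c$, we have $W_\mu\ge0$. Moreover, for some $\delta>0$ and all large $x$,
$$\Lambda w\ge u-B=\int_{-\infty}^xe^{-\mu(x-y)}\,du(y)\ge\delta e^{-\mu x}.$$
If $Q(S)<0$, then $D_\mu(u)\le0$ for large $x$. By (19), $(e^{\mu x}W_\mu)'$ then stays below a negative constant. This contradicts $W_\mu\ge0$.

Next suppose $k\le1$ and $u\le1$. Then $h<1$, so by (7) $u$ has no local minimum in $(0,\infty)$. Since $u\le1=u(+\infty)$, it is nondecreasing.

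*Part 2.* As $\chi\to0$ we have $c\to c_*$ and $u\to u_*$ uniformly. The case $Q(S_*)<0$ therefore follows from part 1.

Suppose $Q(S_*)>0$. Then $\nu<\lim\mu$, and we fix $\lambda$ strictly between these two numbers. Constants may now depend on $m,\ell,\theta,\lambda$. By part 1 it suffices to prove that $u<1$ for small $\gamma$.

Suppose instead that, along a sequence $\gamma\to0$, $u$ first reaches $1$ at a finite point $x_1$. Then $x_1\to\infty$. Put
$$\zeta=1-B(x_1)>0,\qquad\Omega=\sup_{[x_1,\infty)}|u-1|,\qquad H=\int_{-\infty}^{x_1}(1-u)e^{\lambda x}dx.$$
Since $\lambda>\nu$, Fatou's lemma gives $H\to\infty$.

On $[x_1,\infty)$ we have $|w|\le\Omega+\zeta$. Lemma 6 gives $\Omega+|c-F(x_1)|\le C\gamma(\Omega+\zeta)$, and hence
$$\Omega+|c-F(x_1)|\le C\gamma\zeta.$$
On $(-\infty,x_1)$ we have $w\le\Omega+1-B$. Integrating $B'=\mu(u-B)$ against $e^{\lambda x}$ gives
$$\zeta e^{\lambda x_1}+(\mu-\lambda)\int_{-\infty}^{x_1}(1-B)e^{\lambda x}dx=\mu H.$$
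Now integrate (19) against $e^{\lambda x}$ and use these bounds:
$$\int_{-\infty}^{x_1}D_\lambda(u)e^{\lambda x}dx=(c-F(x_1))e^{\lambda x_1}+\lambda\gamma\int_{-\infty}^{x_1}uw\,e^{\lambda x}dx\le C\gamma H.$$

On the other hand, $m\lambda^2+c_*\lambda>1$ and $u\to u_*$ uniformly. So there are fixed $\delta>0$ and $X'$ such that $D_\lambda(u)\ge\delta(1-u)$ on $[X',x_1]$. The left side above is therefore at least $\delta H-C$. This is impossible, because $\gamma\to0$ and $H\to\infty$. ∎
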